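\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newcommand\cA{\mathcal{A}}
\newcommand\C{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\dg{\mathrm{dg}}
\newcommand\per{\mathrm{per}}
\newcommand\op{\mathrm{opp}}
\newcommand\id{\mathrm{id}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\HHom{\underline{\mathrm{Hom}}}
\newcommand\rH{\mathrm{H}}
\newcommand\oR{\mathbf{R}}
\newcommand\oL{\mathbf{L}}
\newcommand\ten{\otimes}
\newcommand\coten{\mathbin{\square}_C}
\newcommand\eps{\epsilon}
\newcommand\ov{\omega^{\vee}}
\newcommand\co{\colon\thinspace}
\newcommand\xra{\xrightarrow}
\newcommand\xla{\xleftarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
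\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Pridham's Tannaka duality theorem. For a dg functor
$\omega$ from a dg category $\cA$ to finite-dimensional complexes, this
identifies the derived dg category of comodules over an associated dg coalgebra
with the quotient of the derived dg category of $\cA$-modules by $\ker\omega$.
We show that the comparison functor is inverted by an underived cotensor
product, the verification resting on one chain homotopy. The ind-compactness
hypothesis of the original theorem is not needed.
\end{abstract}

\title{Tannaka duality for dg categories via cotensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

An essentially small $k$-linear abelian category with an exact faithful linear
functor to finite-dimensional vector spaces can be recovered as the category of
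finite-dimensional comodules over a coalgebra (\cite[\S 7, Theorem 3]{JS}). In
\cite{Pri1}, Pridham proved an analogue for any small dg category $\cA$ over a
field $k$ and any dg functor $\omega$ from $\cA$ to finite-dimensional
complexes. He resolves the diagonal bimodule by a $\ten_{\cA}$-coalgebra $D$,
such as the Hochschild complex, and forms
\[
 C=\ov\ten_{\cA}D\ten_{\cA}\omega,\qquad P=D\ten_{\cA}\omega,\qquad
 Q=\ov\ten_{\cA}D.
\]
Here $C$ is a dg coalgebra, coacting on $P$ and $Q$. His main result
\cite[Theorem 2.9]{Pri1} says that the derived adjunction
$(-\ten_{\cA}P)\dashv\oR\HHom_C(P,-)$ yields quasi-equivalences
\[
 \cD_{\dg}(C)\to(\ker\omega)^{\perp}\to\cD_{\dg}(\cA)/(\ker\omega).
\]

Our aim is to give a simpler proof of this theorem. The original proof, which
is the only one we know in this generality, computes
$\HHom_C(P,N)\ten_{\cA}P$ for fibrant comodules $N$. Since $P$ need not be
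compact, it cannot simply be moved inside the $\HHom$. Pridham therefore
assumes that $D$ is ind-compact, meaning a filtered colimit of compact
coalgebras $D_i$, and constructs such a system for the Hochschild complex. He
then dualises the resulting modules $P_i$ and coalgebras $C_i$, compares the
duals, and passes to the colimit.

All of these steps disappear if we replace $\HHom_C(P,N)$ with the cotensor
product $N\coten Q$. Being a kernel, this commutes with tensoring by the flat
module $P$, so
\[
 (N\coten Q)\ten_{\cA}P\;\cong\;N\coten(Q\ten_{\cA}P).
\]
Our main observation is that the comultiplication $C\to Q\ten_{\cA}P$ is a
\emph{homotopy} equivalence of left $C$-comodules. The right-hand side is
therefore quasi-isomorphic to $N\coten C\cong N$ for every comodule $N$, with
no need to resolve $N$. The composite in the other order is then dealt with by
coassociativity.

The ingredients have well-known precedents. Inverting a functor by a cotensor
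product is the method of Morita--Takeuchi theory \cite{Tak} and of the theory
of comatrix corings \cite{EG,GV}, and moving a flat tensor product through a
kernel is the usual step in faithfully flat descent. Berglund and Hess
\cite{BH} give a homotopical form of these theories (see Remark \ref{BHrmk}).
For the bar construction of an augmented dg algebra, our two functors are the
twisted tensor products of Koszul duality, as in \cite[Ch.~2]{LH} and
\cite[\S 6]{Pos} (see Example \ref{koszulex}); non-augmented algebras are
treated in \cite{Pos,CLM}. Those results concern coderived categories of
particular models for $C$, and their connection with Tannaka duality is already
noted in \cite{Pri1} and \cite[\S 2.2]{Pri2}.

Section \ref{univsn} recalls the objects appearing in the theorem. The proof is
in Section \ref{comodsn}. Lemma \ref{htpylemma} provides the homotopy, and
Proposition \ref{inverseprop} shows that $-\ten_{\cA}P$ and $-\coten Q$ are
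inverse equivalences between $\cD(\cA)/(\ker\omega)$ and $\cD(C)$. Pridham's
theorem, now for arbitrary $D$, is a formal consequence (Theorem
\ref{mainthm}), as is its specialisation to faithful $\omega$ (Corollary
\ref{faithfulcor}). We use the definitions of \cite{Pri1} but none of its
results.

\subsection*{Notational conventions}

Throughout, $k$ is a field, $\ten$ means $\ten_k$, and $\cA$ is a small
$k$-linear dg category. Complexes are cochain complexes, the Koszul sign rule
is in force, and $\HHom$ denotes a complex of morphisms. Quotients of large
categories are formed in a larger universe.

\emph{Tensor products over $\cA$ are written as juxtaposition}, for both
modules and maps, with a module standing for its own identity map. Thus
$MD=M\ten_{\cA}D$ and $M\eps=\id_M\ten_{\cA}\eps$. Composition of maps is
always written $\circ$.

\tableofcontents

\section{Universal coalgebras and tilting modules}\label{univsn}

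\subsection{Background on modules}\label{backsn}

Right and left $\cA$-modules are dg functors from $\cA^{\op}$ and $\cA$
respectively to complexes. We also write $\cA$ for the diagonal bimodule
$\cA(X,Y):=\HHom_{\cA}(Y,X)$, which is the unit for $\ten_{\cA}$. Let $\C(\cA)$
be the category of right modules and closed maps of degree $0$, and $\cD(\cA)$
its localisation at quasi-isomorphisms.

A module or bimodule is cofibrant if maps out of it lift along surjective
quasi-isomorphisms. Cofibrant right modules form a dg category
$\cD_{\dg}(\cA)$, with $\rH^0\cD_{\dg}(\cA)\simeq\cD(\cA)$. A cofibrant module
$L$ is a direct summand of a semi-free module, so has the following standard
properties (see \cite[\S 3.1, \S 6.1]{Kel1} and \cite[\S 3.2]{Kel2}):
\begin{itemize}
\item $\HHom(L,-)$ preserves quasi-isomorphisms;
\item tensoring with $L$ over $\cA$ preserves kernels and quasi-isomorphisms.
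\end{itemize}

\subsection{Universal coalgebras}

\begin{definition}
Following \cite[\S 1.2.2]{Pri1}, a universal coalgebra for $\cA$ is a cofibrant
$\cA$-bimodule $D$ with a coassociative comultiplication $\Delta\co D\to DD$,
whose counit $\eps\co D\to\cA$ is a quasi-isomorphism.
\end{definition}

\begin{example}
The standard choice is the Hochschild complex, or two-sided bar resolution.
This is the direct sum total complex of
\[
 n\mapsto\bigoplus_{X_0,\dots,X_n}
 \cA(-,X_0)\ten\cA(X_0,X_1)\ten\dots\ten\cA(X_n,-),
\]
or its normalisation. The counit is composition in level $0$, and $\Delta$ is
the sum over $i$ of the maps which cut a string at $X_i$ and insert
$\id_{X_i}$.
\end{example}

Fix any universal coalgebra $D$. As for the bar resolution, tensoring with $D$
gives cofibrant replacements:

\begin{lemma}\label{reslemma}
For every right module $M$, the module $MD$ is cofibrant and
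$M\eps\co MD\to M$ is a quasi-isomorphism. The same holds for
$\eps L\co DL\to L$, for every left module $L$.
\end{lemma}
\begin{proof}
Module maps $MD\to M'$ correspond to bimodule maps $D\to\HHom_k(M,M')$. Since
$k$ is a field, $\HHom_k(M,-)$ preserves surjective quasi-isomorphisms, so $MD$
is cofibrant. By symmetry, so is $DL$. In particular,
$\eps\co D(-,X)\to\cA(-,X)$ is a quasi-isomorphism of cofibrant left modules,
hence a homotopy equivalence. Tensoring with $M$ shows that $(MD)(X)\to M(X)$
is a quasi-isomorphism, and the argument for $\eps L$ is symmetric.
\end{proof}

\subsection{Tilting modules}\label{tiltsn}

Fix a dg functor $\omega$ from $\cA$ to finite-dimensional complexes. This is a
left module, its objectwise dual $\ov$ is a right module, and the action of
$\cA$ is a bimodule map $u\co\cA\to\omega\ten\ov$.

\begin{definition}
Set $P:=D\omega$, $Q:=\ov D$ and $C:=\ov D\omega$, and let $\nabla$ be the
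bimodule map
\[
 \nabla\co D\xra{\Delta}DD=D\cA D\xra{DuD}P\ten Q.
\]
As in \cite[\S 1.2.3]{Pri1}, we make $C$ a dg coalgebra, $P$ a right
$C$-comodule and $Q$ a left $C$-comodule by means of
\[
 \ov\nabla\omega\co C\to C\ten C,\qquad \nabla\omega\co P\to P\ten C,\qquad
 \ov\nabla\co Q\to C\ten Q.
\]
The counit of $C$ is $\ov\eps\omega$ followed by evaluation $\ov\omega\to k$.
\end{definition}

Coassociativity of $\Delta$ gives the identities
\begin{align}
 (\nabla D)\circ\Delta&=(P\ten\ov\Delta)\circ\nabla,\label{first}\\
 (D\nabla)\circ\Delta&=(\Delta\omega\ten Q)\circ\nabla,\label{second}\\
 (\nabla\omega\ten Q)\circ\nabla&=(P\ten\ov\nabla)\circ\nabla.\label{both}
\end{align}
Indeed, each side is the iterated comultiplication $D\to DDD$ followed by
insertion of $u$ in the first gap, the second gap, or both gaps respectively.
Identity \eqref{both} makes the structures above coassociative. By
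\eqref{first}, the map $\ov\Delta\co Q\to QD$ is left $C$-colinear, and by
\eqref{second}, the map $\Delta\omega\co P\to DP$ is right $C$-colinear. Hence
\[
 \delta:=\ov\Delta\omega\co C\to QP
\]
is colinear on both sides.

\section{Comparison of modules and comodules}\label{comodsn}

Write $\C(C)$ for the category of right dg $C$-comodules, and $\cD(C)$ for its
localisation at quasi-isomorphisms.

\subsection{The homotopy}

By Lemma \ref{reslemma}, $P$ is cofibrant and $p:=\eps\omega\co P\to\omega$ is
a quasi-isomorphism.

\begin{lemma}\label{htpylemma}
The map $\delta\co C\to QP$ is a homotopy equivalence of left $C$-comodules.
\end{lemma}
\begin{proof}
The map $Qp\co QP\to Q\omega=C$ is left colinear, and $Qp\circ\delta=\id_C$ by
the counit axiom.

The two maps $\eps P,\,Dp\co DP\to P$ have the same composite $\eps\eps\omega$
with the quasi-isomorphism $p$. As $DP$ is cofibrant, they are homotopic, so
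$\eps P-Dp=[d,s]$ for some $\cA$-linear map $s\co DP\to P$ of degree $-1$. The
composite
\[
 S\co QP\xra{\ov\Delta P}QDP\xra{Qs}QP
\]
is left colinear because both factors are, and
\[
 [d,S]=(Q\eps P-QDp)\circ(\ov\Delta P)=\id_{QP}-\delta\circ Qp.\qedhere
\]
\end{proof}

\subsection{The inverse functor}

The cotensor product $N\coten L$ of a right and a left dg comodule is the
kernel of the difference of the two maps $N\ten L\to N\ten C\ten L$ given by
the coactions. It is a dg functor in each variable, and the coaction of $N$
gives an isomorphism $N\cong N\coten C$.

\begin{definition}
Define $F\co\C(\cA)\to\C(C)$ and $G\co\C(C)\to\C(\cA)$ by
\[
 F(M):=MP,\qquad G(N):=N\coten Q.
\]
Call a map $f$ in $\C(\cA)$ an $\omega$-equivalence if $F(f)$ is a
quasi-isomorphism. Let $\ker\omega\subset\cD_{\dg}(\cA)$ be the full dg
subcategory of those $M$ for which $M\omega$ is acyclic.
\end{definition}

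Since $P$ is cofibrant, all quasi-isomorphisms are $\omega$-equivalences. For
cofibrant $M$, the map $Mp\co F(M)\to M\omega$ is a quasi-isomorphism, so the
$\omega$-equivalences are the maps whose cones are isomorphic in $\cD(\cA)$ to
objects of $\ker\omega$. The Verdier quotient $\cD(\cA)/(\ker\omega)$ is thus
the localisation of $\C(\cA)$ at $\omega$-equivalences.

\begin{proposition}\label{inverseprop}
For all $N\in\C(C)$ and $M\in\C(\cA)$, there are a natural quasi-isomorphism
$N\to FG(N)$ and natural $\omega$-equivalences $M\leftarrow MD\to GF(M)$.
Consequently, $F$ and $G$ induce mutually inverse equivalences
\[
 \cD(\cA)/(\ker\omega)\simeq\cD(C).
\]
\end{proposition}
\begin{proof}
Because tensoring with $P$ preserves kernels, $FG(N)=(N\coten Q)P$ is the
subcomodule $N\coten(QP)$ of $N\ten QP$. Since $\delta$ is colinear on both
sides, we therefore have a natural map of right comodules
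\[
 \sigma_N\co N\cong N\coten C\xra{N\coten\delta}N\coten(QP)=FG(N).
\]
By Lemma \ref{htpylemma}, it is a homotopy equivalence of complexes, hence a
quasi-isomorphism.

By \eqref{both}, the map $M\nabla\co MD\to MP\ten Q$ takes values in the
cotensor product, so defines $\theta_M\co MD\to GF(M)$. Tensoring \eqref{first}
with $M$ on the left and $\omega$ on the right gives
\[
 F(\theta_M)\circ(M\Delta\omega)=\sigma_{F(M)}.
\]
Now $M\eps\co MD\to M$ is an $\omega$-equivalence by Lemma \ref{reslemma}, and
$M\Delta\omega$ is a section of $F(M\eps)$, so is a quasi-isomorphism. Thus
$\theta_M$ is also an $\omega$-equivalence.

Finally, $F$ sends $\omega$-equivalences to quasi-isomorphisms by definition,
and $G$ sends quasi-isomorphisms to $\omega$-equivalences by naturality of
$\sigma$. Both functors therefore descend to the localisations, where
$\sigma_N$ and $\theta_M\circ(M\eps)^{-1}$ give natural isomorphisms
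$\id\cong FG$ and $\id\cong GF$.
\end{proof}

\subsection{Tannakian comparison}

It remains to restate Proposition \ref{inverseprop} in terms of dg enhancements
and the right adjoint of $F$.

\begin{definition}
A dg comodule $N$ is fibrant if it is injective as a graded comodule and
$\HHom_C(-,N)$ sends acyclic comodules to acyclic complexes. Let $\cD_{\dg}(C)$
be the dg category of fibrant right comodules.

Let $(\ker\omega)^{\perp}\subset\cD_{\dg}(\cA)$ be the full dg subcategory of
those $M'$ with $\HHom_{\cA}(M,M')$ acyclic for all $M\in\ker\omega$, and let
$\cD_{\dg}(\cA)/(\ker\omega)$ be Drinfeld's dg quotient.
\end{definition}

We need only the standard descriptions of the homotopy categories of these
three dg categories.
\begin{enumerate}
\item[(a)] Every dg comodule admits a quasi-isomorphism to a fibrant one, and
$\Hom_{\cD(C)}(N',N)=\rH^0\HHom_C(N',N)$ whenever $N$ is fibrant
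(\cite[Remark 8.2]{Pos}). Thus $\rH^0\cD_{\dg}(C)\simeq\cD(C)$.
\item[(b)] For $M'\in(\ker\omega)^{\perp}$ and any $M$, the map
\[
 \Hom_{\cD(\cA)}(M,M')\to\Hom_{\cD(\cA)/(\ker\omega)}(M,M')
\]
is bijective (\cite[II.2.3.3]{Ver}). This is immediate from the calculus of
fractions, since $\Hom_{\cD(\cA)}(-,M')$ inverts all maps with cone in
$\ker\omega$.
\item[(c)] The category $\rH^0(\cD_{\dg}(\cA)/(\ker\omega))$ is canonically
equivalent to the Verdier quotient $\cD(\cA)/(\ker\omega)$
(\cite[Theorem 3.4]{Dri}).
\end{enumerate}

The functor $F$ has right adjoint $\HHom_C(P,-)$. By Lemma \ref{reslemma}, the
derived functor $\oR\HHom_C(P,-)$ is represented by the dg functor
\[
 U\co\cD_{\dg}(C)\to\cD_{\dg}(\cA),\qquad U(N):=\HHom_C(P,N)\ten_{\cA}D.
\]
The following is \cite[Theorem 2.9]{Pri1}, without the assumption that $D$ be
ind-compact.

\begin{theorem}\label{mainthm}
Let $\omega$ be a dg functor from $\cA$ to finite-dimensional complexes, let
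$D$ be any universal coalgebra for $\cA$, and form
$C\simeq\ov\ten^{\oL}_{\cA}\omega$ and $P$ as in \S\ref{tiltsn}. Then the
derived adjunction $(-\ten_{\cA}P)\dashv\oR\HHom_C(P,-)$ restricts to an
equivalence $\rH^0((\ker\omega)^{\perp})\simeq\cD(C)$, and both of the dg
functors
\[
 \cD_{\dg}(C)\xra{\;U\;}(\ker\omega)^{\perp}\longrightarrow
 \cD_{\dg}(\cA)/(\ker\omega)
\]
are quasi-equivalences.
\end{theorem}
\begin{proof}
For $M$ cofibrant and $N$ fibrant, the derived adjunction is given by the
quasi-isomorphism
\begin{equation}\label{adj}
 \HHom_{\cA}(M,U(N))\to\HHom_{\cA}(M,\HHom_C(P,N))\cong\HHom_C(F(M),N).
\end{equation}
It sends $f$ to $e_N\circ F(f)$, where $e_N\co FU(N)\to N$ is the derived
counit. The right-hand side is acyclic for $M\in\ker\omega$, so
$U(N)\in(\ker\omega)^{\perp}$.

By (b) and Proposition \ref{inverseprop}, the map
\begin{equation}\label{ff}
 F\co\Hom_{\cD(\cA)}(M,M')\to\Hom_{\cD(C)}(F(M),F(M'))
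\end{equation}
is bijective for all $M'\in(\ker\omega)^{\perp}$. Taking $M'=U(N)$ and
comparing with \eqref{adj}, we see from (a) that $\Hom_{\cD(C)}(F(M),e_N)$ is
bijective for all $M$. By Proposition \ref{inverseprop}, every object of
$\cD(C)$ is isomorphic to some $F(M)$, so $e_N$ is an isomorphism in $\cD(C)$.

Together with \eqref{ff}, this shows that the composite
\[
 \rH^0((\ker\omega)^{\perp})\to\cD(\cA)/(\ker\omega)\xra{F}\cD(C)
\]
is an equivalence with inverse $\rH^0U$. The second arrow is an equivalence,
hence so is the first. By (a) and (c), both dg functors in the statement
therefore induce equivalences on $\rH^0$. Their sources are closed under
shifts, so they are quasi-equivalences.
\end{proof}

\begin{remark}
The proof just given is the usual argument that a right adjoint to a
localisation is fully faithful (\cite[Proposition I.1.3]{GZ}). Invertibility of
$e_N$ is \cite[Proposition 2.7]{Pri1}, the step for which ind-compactness is
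used there, and from which Pridham deduces the description of the quotient. We
have argued in the opposite direction.
\end{remark}

\begin{remark}\label{BHrmk}
The homotopic faithfully flat descent theorem of \cite{BH} concerns a single
bimodule which is strictly dualisable on one side and strongly homotopy flat on
the other. Here, these roles are divided between two modules: $\omega$ is
dualisable over $k$ but usually not flat over $\cA$, while $P$ is flat but
usually infinite-dimensional. Lemma \ref{htpylemma} is what allows us to
exchange $Q\ten_{\cA}P$ for $Q\ten_{\cA}\omega$ inside a cotensor product.
\end{remark}

\subsection{Faithful functors}

Write $\per_{\dg}(\cA)\subset\cD_{\dg}(\cA)$ for the idempotent-complete
pre-triangulated hull of $\cA$. Up to homotopy equivalence, its objects are the
compact objects of $\cD(\cA)$ (\cite[\S 5.3]{Kel1}). We recover
\cite[Corollary 2.12]{Pri1}:

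\begin{corollary}\label{faithfulcor}
If every object of $\ker\omega$ is acyclic, then
$U\co\cD_{\dg}(C)\to\cD_{\dg}(\cA)$ is a quasi-equivalence. The objects of
$\cD_{\dg}(C)$ which are compact in $\cD(C)$ then form a dg category
quasi-equivalent to $\per_{\dg}(\cA)$, and hence to $\cA$ if $\cA$ is
idempotent-complete and pre-triangulated.
\end{corollary}
\begin{proof}
Acyclic cofibrant modules are contractible, so
$(\ker\omega)^{\perp}=\cD_{\dg}(\cA)$. Now apply Theorem \ref{mainthm}, noting
that an equivalence of categories preserves and reflects compactness.
\end{proof}

\begin{example}[Koszul duality]\label{koszulex}
Let $\cA$ be an augmented dg algebra $A$, with $\omega=k$ and $D$ the
normalised bar resolution. Then $C$ is the bar construction of $A$, and
$F(M)=M\ten^{\tau}C$ and $G(N)=N\ten^{\tau}A$ are the tensor products twisted
by the universal twisting cochain $\tau$. The map $\theta_M$ is an isomorphism,
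so $GF(M)$ is the bar resolution of $M$.

This shows that $G$ need not preserve quasi-isomorphisms when $\omega$ is not
faithful. For $A=k[t]$, augmented by $t\mapsto0$, and $M=k[t]/(t-1)$, the
comodule $F(M)$ is acyclic but $GF(M)\simeq M$ is not. Thus $G$ is not in
general a model for $\oR\HHom_C(P,-)$, although the two agree in
$\cD(\cA)/(\ker\omega)$, where both are inverse to $F$.
\end{example}

\end{document}
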